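\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{note}[subsubsection]{Note}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Map}{Map}
\newcommand{\ess}{\mathbf S}
\newcommand{\I}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\Witt}{\mathbb W}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\xto}{\xrightarrow}

\title{A short proof of the fixed point theorems\\ of covering homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

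\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Brun, Carlsson and Dundas' fundamental cofibration
sequence for the Loday functor, for every finite group, and of their
identification of $\pi_0$ of the fixed points with the Burnside--Witt ring.
Both come from two cofiber sequences of mapping spectra which can be checked
on a single orbit. The argument needs no norm map, no genuine equivariant
spectra and no cofibrant replacement.
\end{abstract}

\section{Introduction}

Topological cyclic homology, in the form given to it by B\"okstedt, Hsiang
and Madsen \cite{BHM}, is assembled from fixed points of topological
Hochschild homology. One can calculate with it because a cofiber sequence
expresses these fixed points through homotopy orbits.

For a connective commutative $\ess$-algebra $A$, Brun, Carlsson and Dundas
\cite{BCD} replace the circle by a space $X$. Their Loday functor
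$\Lambda_XA$ is an $X$-fold smash power of $A$ in B\"okstedt's style, and
covering homology is a homotopy limit of its fixed points. Their main result
is that the cofiber sequence survives. When a finite abelian group $G$ acts
freely on a non-empty space $X$, it reads (\ref{thm:abelian})
\[
 [\Lambda_XA]_{hG}\to[\Lambda_XA]^G\to
 \holim_{0\ne H\le G}[\Lambda_{X/H}A]^{G/H}.
\]
For an arbitrary finite group it says (\ref{thm:main}) that
$[\Lambda_XA]^G$ is the top of a finite tower with one layer
$[\Lambda_{X/K}A]_{h(N_GK/K)}$ for each conjugacy class of subgroups $K$.
For connected $X$ they deduce a natural ring isomorphism (\ref{thm:witt})
\[
 \Witt_G(\pi_0A)\cong\pi_0[\Lambda_XA]^G,
\]
where $\Witt_G$ is the Burnside--Witt construction of Dress and Siebeneicher
\cite{DS}. For the circle this is due to Hesselholt and Madsen \cite{HM}.

We prove these three statements in the same generality. The idea is to insert
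the coefficient $G/K_+$ in the formula for a stage of the tower. The
resulting spectrum has two evident maps: one folds all the cosets together,
and the other passes to $K$-fixed points and keeps only the coset $eK$. The
first exhibits its homotopy orbits as the layer. The second is an equivalence
to $\Lambda_{X/K}A$. Since both maps are given by formulas, the calculation
of $\pi_0$ can be made with explicit elements.

The model also simplifies. If B\"okstedt's homotopy colimit is indexed by
finite sets over $X$, it is strictly functorial as it stands. We show that
any cofinal rectification of B\"okstedt's diagram gives the same fixed
points, so the theorems hold for all of them. The particular rectification in
the 2007 version of \cite{BCD} needs a repair, which this provides; see Note
\ref{note:repair}.

Section 2 compares the proof with earlier ones and fixes notation. Section 3
contains the two cofiber sequences, and Section 4 defines the Loday functor.
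The fundamental cofibration sequence is proved in Section 5, and the
Burnside--Witt ring is identified in Section 6.

\section{Guide to the proof}

Notation: $G$ is a finite group, a space is a simplicial set, and $\I$ is the
category of the sets $\{1,\dots,n\}$, $n\ge0$, and injections. A spectrum is a
sequence of pointed spaces with structure maps, and an equivalence is a map
inducing an isomorphism of stable homotopy groups. Fixed points and pointed
Bousfield--Kan homotopy colimits \cite{BK} are formed levelwise. So are
homotopy limits over finite posets, after applying $\sin|-|$.

A sequence $E'\to E\to E''$ with constant composite is a {\em cofiber
sequence} if the mapping cone of the first map goes to $E''$ by an
equivalence. We use freely that these are also the homotopy fiber sequences,
and that homotopy colimits of spectra preserve equivalences, connectivity,
cofiber sequences and homotopy limits over finite posets. This includes
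filtered colimits and diagonals of simplicial spectra.

\subsection{The argument with norm maps}

The proof in \cite{BCD}, like the classical one for the circle (see
\cite{HM,DGM}), filters the fixed points by restricting maps to fixed
subspheres. It rewrites a layer as a space of equivariant maps from a free
complex, passes to homotopy fixed points, constructs a norm map and proves it
to be an equivalence, and finishes with a dimension estimate. For $\pi_0$ it
constructs additive and multiplicative transfers and compares the former with
the norm map.

We keep four ideas from that proof: the filtration, the dimension estimate,
the shape of the Teichm\"uller map, and the reduction to torsion free rings
by a resolution. Lemma \ref{lem:key} replaces the free complex, the homotopy
fixed points and the norm map. One collapse map (Lemma \ref{lem:ghost})
replaces the two transfers and their comparison with the norm. Definition
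\ref{def:loday} replaces the spans, the bicategories and Street's
rectification.

\subsection{The argument with genuine spectra}

For orthogonal spectra the sequence is obtained from isotropy separation, the
Adams isomorphism, and the theorem that the geometric fixed points of a
cofibrant smash power form a smash power \cite{HHR,BDS}. Returning to
B\"okstedt's model takes a further comparison theorem, as in
\cite{ABGHL,DMPSW}. In that setting Brun \cite{Brun} constructs the
Teichm\"uller map from Tambara functors, and Read \cite{Read} computes
$\pi_0^G$ of the norm of any connective spectrum. These theories give more
than the theorems above, but none of them is needed here.

Producing a transfer by assembly from a free coefficient is a known device;
see Klein \cite{Klein} and, closest to our use of it, Reich and Varisco
\cite{RV}. Obtaining the right fixed points from finite subsets of an
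infinite $G$-set is also known, for instance from \cite{SchK}.

\section{Testing on orbits}

\subsection{Stable mapping spaces}

Let $Z$ and $Y$ be pointed $G$-spaces, with $Z$ finite. We write $M(Z,Y)$ for
the spectrum with $k$th space
\[
 M(Z,Y)_k=\sin\Map_*(|Z|,|Y\wedge S^k|).
\]
The group acts by conjugation, and trivially on $S^k$. Thus
$M(G/H_+,Y)^G\simeq\Sigma^\infty Y^H$.

A {\em closed family} is a set $\cF$ of subgroups of $G$ which is closed
under conjugation and under passage to larger subgroups. We let
$Z_\cF\subseteq Z$ consist of the base point and the simplices whose isotropy
group is in $\cF$.

Call a contravariant functor $E$ from finite pointed $G$-spaces to spectra
{\em exact} if $E(*)=*$, if $E$ takes each projection
$(G/H\times\Delta[d])_+\to G/H_+$ to an equivalence, and if
$E(Z/Z')\to E(Z)\to E(Z')$ is a cofiber sequence for all $Z'\subseteq Z$. The
functors $M(Z_\cF,Y)^G$ and $M((Z_\cF)^K,Y)$ are exact in $Z$. Indeed,
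$(-)_\cF$ and $(-)^K$ commute with quotients by subspaces and with
$-\wedge\Delta[d]_+$, and restriction of equivariant maps to a subcomplex is
a fibration. Homotopy colimits and finite homotopy limits of exact functors
are exact.

\begin{lemma}\label{lem:orbits}
A natural map of exact functors is an equivalence for all $Z$ if it is one
for the orbits $Z=G/H_+$. A natural sequence $E'\to E\to E''$ of exact
functors with constant composite is a cofiber sequence for all $Z$ if it is
one for the orbits.
\end{lemma}

\begin{proof}
Passing to mapping cones, we must show that an exact functor $E$ which
vanishes on orbits vanishes on $Z$. Use induction on the dimension of $Z$,
and then on the number of cells. Removing a top dimensional orbit of cells
leaves a pointed subspace $Z'$ with
\[
 Z/Z'=(G/H\times\Delta[d])_+/(G/H\times\partial\Delta[d])_+.
\]
Now $E$ vanishes on the numerator by hypothesis, and on the denominator and
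on $Z'$ by induction.
\end{proof}

\subsection{Two cofiber sequences}

Closed families $\cG\subset\cF$ are {\em $K$-adjacent} if $\cF-\cG$ is the
conjugacy class of $K$. In this situation put $W=N_GK/K$ and
\[
 C(Z,Y)=M(Z_\cF,\,G/K_+\wedge Y)^G.
\]
The group $W$ acts on $C(Z,Y)$ through the $G$-maps $gK\mapsto gw^{-1}K$ of
$G/K$. There are two natural maps
\[
 M(Z_\cF,Y)^G\xleftarrow{\ \nabla\ }C(Z,Y)\xto{\ \epsilon\ }M(Z^K,Y^K).
\]
The map $\nabla$ is induced by $G/K_+\to S^0$, and is $W$-invariant. The map
$\epsilon$ sends $f$ to $\pr_{eK}f^K$, where $\pr_{wK}$ projects
$(G/K_+\wedge Y)^K=W_+\wedge Y^K$ to the summand indexed by $wK$. It is
$W$-equivariant, since
\[
 \epsilon(w\cdot f)=\pr_{wK}f^K=w\,\pr_{eK}\,w^{-1}f^K
 =w\,\epsilon(f)\,w^{-1}.
\]

\begin{lemma}\label{lem:key}
The following are cofiber sequences, the unlabeled maps being restrictions:
\begin{gather}
 C(Z,Y)_{hW}\xto{\nabla}M(Z_\cF,Y)^G\to M(Z_\cG,Y)^G,\label{eq:a}\\
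 C(Z,Y)\xto{\epsilon}M(Z^K,Y^K)\to M((Z_\cG)^K,Y^K).\label{eq:b}
\end{gather}
\end{lemma}

\begin{proof}
No member of $\cG$ fixes a point of $G/K$, as $K\notin\cG$. Hence every
$G$-map to $G/K_+\wedge Y\wedge S^k$ is constant on $Z_\cG$, and both
composites are constant. By Lemma \ref{lem:orbits} we may take $Z=G/H_+$.

If $H\notin\cF$, all terms are trivial. If $H\in\cG$, the first terms are
trivial and the restrictions are identities. There remains $Z=G/K_+$. Here
the third terms are trivial, and $C(Z,Y)\simeq W_+\wedge\Sigma^\infty Y^K$
with $W$ acting only on the first factor. So $\nabla$ is the equivalence
$(W_+\wedge\Sigma^\infty Y^K)_{hW}\to\Sigma^\infty Y^K$. The map
\[
 \epsilon\colon\bigvee_W\Sigma^\infty Y^K\to\prod_W\Sigma^\infty Y^K
\]
carries the summand $w$ to the factor $w^{-1}$ by $y\mapsto w^{-1}y$. It is
an equivalence because finite wedges and products of spectra agree.
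\end{proof}

\section{The Loday functor}

Let $A$ be a commutative $\ess$-algebra in the sense of \cite{BCD}, that is,
a commutative monoid in $\Gamma$-spaces. For a finite set $U$ put
$S^U=\bigwedge_US^1$. The algebra structure gives units $S^U\to A(S^U)$ and
products $A(S^U)\wedge A(S^V)\to A(S^{U\sqcup V})$ which are associative,
commutative, unital and natural for bijections. We use two standard facts
about $\Gamma$-spaces.
\begin{enumerate}
\item[(i)] The space $A(S^n)$ is $(n-1)$-connected, and
$S^1\wedge A(S^n)\to A(S^{n+1})$ is $(2n-c_0)$-connected for an absolute
constant $c_0$ \cite[5.20, 5.21]{Lyd}.
\item[(ii)] There is a natural map of commutative $\ess$-algebras
$A\to H\pi_0A$ inducing the identity on $\pi_0$ \cite[Section 1]{SchG}. Here
$HB(L)=B\otimes\widetilde{\mathbb Z}[L]$.
\end{enumerate}

\subsection{The definition}

Fix an infinite free $G$-set $\cU$ of {\em labels}, and let $T$ be a finite
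free $G$-set. An object of the category $\I(T)$ is a finite subset
$U\subset\cU$ with an arbitrary function $p\colon U\to T$. The morphisms are
the injections over $T$. The group acts by $g(U,p)=(gU,gpg^{-1})$. Write
$U_t=p^{-1}(t)$ and
\[
 A[U]=\bigwedge_{t\in T}A(S^{U_t}),\qquad D(U)=M(S^U,A[U]).
\]
An injection $U\to U'$ with complement $V$ acts on $D$ by smashing with $S^V$
and composing with $S^V\wedge A[U]\to A[U']$. This is B\"okstedt's diagram,
called $G^A_T$ in \cite{BCD}.

\begin{Def}\label{def:loday}
The {\em Loday functor} at $T$ is $\Lambda_TA=\hocolim_{\I(T)}D$. The group
acts through its action on $\I(T)$ and the reindexing isomorphisms
$D(U)\cong D(gU)$.
\end{Def}

A $G$-map $f\colon T\to T'$ sends $(U,p)$ to $(U,fp)$. This leaves $S^U$
unchanged, and on $A[U]$ we multiply the factors in each fiber of $f$. Since
$A$ is commutative, $\Lambda_TA$ is a strict functor of $T$. We extend it,
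and every other functor of $T$ below, to free $G$-sets by the filtered
colimit over finite $G$-subsets. We then extend to free $G$-spaces by
$\Lambda_XA=\diag([q]\mapsto\Lambda_{X_q}A)$. Both steps commute with fixed
points.

Inspecting the simplices of the homotopy colimit gives
\[
 [\Lambda_TA]^H=\hocolim_{U\in\I(T)^H}M(S^U,A[U])^H.
\]
The category $\I(T)^H$ consists of the finite $H$-subsets of $\cU$ with an
$H$-map to $T$, and the $H$-injections over $T$. Every finite $H$-set over
$T$ is free, and so embeds in $\cU$. Hence taking fibers over orbit
representatives gives an equivalence of categories
\begin{equation}\label{eq:cat}
 \I(T)^H\simeq\I^{T/H}.
\end{equation}
In particular, enlarging $\cU$ induces an equivalence on all fixed points.
The choice $\cU=X_0\times\mathbb N$ serves at once for all finite groups
acting freely on a non-empty $X$.

On the free $N_GK/K$-set $T/K$ we use the labels $\cU/K$. If $U$ is fixed by
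$K$, then $K$ permutes the smash factors of $S^U$ and of $A[U]$ freely, so
the diagonals give isomorphisms
\begin{equation}\label{eq:diag}
 (S^U)^K\cong S^{U/K},\qquad A[U]^K\cong A[U/K].
\end{equation}
These are natural in $U$. They are natural in $T$ because a map of free
$K$-sets has the same fibers as the induced map of orbit sets.

\subsection{The underlying spectrum}

Call a map a {\em $c$-isomorphism} if it induces an isomorphism on $\pi_i$
for $i\le c$. We recall B\"okstedt's approximation lemma with its usual proof
(see \cite{DGM}).

\begin{lemma}\label{lem:bok}
Let $E$ be a diagram of spectra on $\I^m$, and let $\I^m_{\ge n}$ be the full
subcategory of tuples of sets with at least $n$ elements each. If $E$ sends
all morphisms of $\I^m_{\ge n}$ to $c$-isomorphisms, then $E(U)\to\hocolim E$
is a $c$-isomorphism for $U\in\I^m_{\ge n}$.
\end{lemma}

\begin{proof}
Adding $n$ points to each set is a functor $\mu\colon\I^m\to\I^m_{\ge n}$
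with a natural map $U\to\mu U$. For any diagram, these provide a homotopy
inverse to $\hocolim_{\I^m_{\ge n}}\to\hocolim_{\I^m}$. In particular
$\I^m_{\ge n}$ is contractible, since $\I^m$ has an initial object. In the
spectral sequence $H_p(\I^m_{\ge n};\pi_qE)\Rightarrow\pi_{p+q}\hocolim E$,
each row $q\le c$ therefore consists of $\pi_qE(U)$ in degree $p=0$.
\end{proof}

We have $D(U)\simeq\Sigma^{-|U|}\Sigma^\infty A[U]$. By (i) this is
connective, and adding a point to $U_t$ induces a $(|U_t|-c_0-1)$-connected
map. So for every $c$ the lemma applies to $D$ with $n$ sufficiently large.

\begin{lemma}\label{lem:pi0}
The spectrum $\Lambda_XA$ is connective. If $X$ is connected, then
$\pi_0\Lambda_XA\cong\pi_0A$. Under this isomorphism a smash product of maps
$\alpha_t\colon|S^{U_t}|\to|A(S^{U_t})|$, for $t\in T\subseteq X_0$,
represents $\prod_t[\alpha_t]$.
\end{lemma}

\begin{proof}
Connectivity is inherited from $D$. Put $B=\pi_0A$. By Lemma \ref{lem:bok}
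and the Hurewicz and K\"unneth theorems,
$\bigotimes[\alpha_t]\mapsto[\bigwedge\alpha_t]$ is an isomorphism
$B^{\otimes T}\cong\pi_0\Lambda_TA$, natural in $T$. Thus $\pi_0\Lambda_XA$
is the coequalizer of $B^{\otimes X_1}\rightrightarrows B^{\otimes X_0}$.
This pair is reflexive, so the coequalizer can be formed in commutative
rings. There the tensor product is the coproduct, and the result is
$B^{\otimes\pi_0X}$.
\end{proof}

\subsection{Multiplicative structure}\label{sec:mult}

Choose a $G$-injection $\cU\sqcup\cU\to\cU$. It makes disjoint union a
$G$-functor $\I(T)\times\I(T)\to\I(T)$, natural in $T$. Smashing maps and
multiplying in $A$ gives pairings
$D(U)_k\wedge D(V)_l\to D(U\sqcup V)_{k+l}$. They induce a biadditive product
on $\pi_0[\Lambda_XA]^G$, natural in $A$ and $X$, and the unit
$S^0\to A[\emptyset]$ gives an element $1$. Under the isomorphism of Lemma
\ref{lem:pi0} these are the product and unit of $\pi_0A$. We need not check
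the ring axioms, which for connected $X$ follow from Theorem \ref{thm:witt}.

\subsection{Other rectifications}\label{sec:compare}

This subsection relates our conventions to those of \cite{BCD}. The proofs in
Sections 5 and 6 do not use it.

Regard an object of $\I^T$ as a finite set over $T$. By a {\em rectification}
we mean a functor $J$ from finite free $G$-sets to small categories with
$G$-action, together with
\begin{itemize}
\item $G$-functors $r_T\colon J(T)\to\I^T$ such that $r_T^H$ is right cofinal
for every $H\le G$;
\item for each $f\colon T\to T'$, injections $r_T(j)\to r_{T'}(f_*j)$
covering $f$, which are natural and equivariant in $j$ and respect
composition and identities.
\end{itemize}
The Loday functor of \cite{BCD} is $\hocolim_{J(T)}Dr_T$, for a category
$J(T)$ of spans designed to have these properties.

\begin{prop}
For every rectification, $\Lambda_TA$ and $\hocolim_{J(T)}Dr_T$ are joined by
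two $G$-maps, natural in $T$ and $A$, which are equivalences on $H$-fixed
points for all $H\le G$.
\end{prop}

\begin{proof}
Let $Q(T)$ be the comma category of triples $(U,j,\beta)$, with $U\in\I(T)$,
$j\in J(T)$ and $\beta\colon U\to r_T(j)$ an injection over $T$. It has a
$G$-action and is strictly functorial in $T$. The two projections and
$\beta$ give maps
\[
 \Lambda_TA\longleftarrow\hocolim_{(U,j,\beta)\in Q(T)}D(U)
 \longrightarrow\hocolim_{J(T)}Dr_T.
\]
The projection $Q(T)^H\to J(T)^H$ has a right adjoint, obtained by choosing a
bijective $\beta$ for each $j$. A right adjoint is right cofinal, so it
induces an equivalence into the $H$-fixed points of the middle term. After
composing with this equivalence, the right hand map becomes an isomorphism.
The left hand map becomes the one induced by $r_T^H$ and the equivalence
(\ref{eq:cat}). So both are equivalences on $H$-fixed points.
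\end{proof}

For $H=G$ this argument works for any diagram on the finite $G$-sets over
$T$, naturally in the diagram. It therefore also identifies the spectra
$[\Lambda_X(\cF)]^G$ of Section 5 and the maps between them.

\begin{note}\label{note:repair}
The 2007 version of \cite{BCD} treats disjoint union as a coproduct in $\I$,
and defines $r_T$ using fold maps, which are not injections. Some repair is
therefore needed, and it has to give up inducing the action from
functoriality on all finite sets. For suppose that $L$ were such a functor,
modeling $\Lambda\ess$ with its fixed points. The equivalence
$L(C_2)\to L(*)$ would make $\pi_0L(C_2)^{C_2}\to\pi_0L(C_2)^{hC_2}$ factor
through $\pi_0L(*)=\mathbb Z$. But this is the map from the Burnside ring of
$C_2$, of rank two, to the stable cohomotopy of $BC_2$, and $K$-theory shows
it to be injective. In our definition the labels supply the additional
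structure.
\end{note}

\begin{note}
In \cite{BCD} the Loday functor is recorded as a $\Gamma$-space, by putting a
finite pointed set in the place of $S^k$. The associated spectrum is
levelwise equivalent to ours, also on fixed points and for families. To see
this, let $U$ be $G$-fixed, $Y=A[U]$ and $L=S^k$. We claim that
\[
 \diag([q]\mapsto\Map_*(Z,Y\wedge L_q)^G)\to\Map_*(Z,Y\wedge L)^G
\]
is a weak equivalence (mapping spaces being formed as in Section 3) if the
cells of $Z$ of type $G/H$ have dimension at most $|U/H|$, as they do when
$Z\subseteq S^U$. Attaching such a cell gives a pullback along
$\Map(\Delta[d],Y^H\wedge L_q)\to\Map(\partial\Delta[d],Y^H\wedge L_q)$. For
$d=0$ the pullback is a product. For $d>0$ these two spaces are connected, by
(i) and (\ref{eq:diag}), and the diagonal preserves homotopy pullbacks along
maps of degreewise connected spaces \cite[Theorem B.4]{BF}. The claim follows
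by the induction used in Lemma \ref{lem:orbits}. The same argument applies to
the subgroups of $G$.
\end{note}

\section{The fundamental cofibration sequence}

\subsection{Adjacent families}

For a closed family $\cF$ put
\[
 [\Lambda_T(\cF)]^G=\hocolim_{U\in\I(T)^G}M((S^U)_\cF,A[U])^G.
\]
Injections act as before, using the inclusion
$(S^V\wedge S^U)_\cF\subseteq S^V\wedge(S^U)_\cF$. The family of all
subgroups gives $[\Lambda_TA]^G$, and the empty family gives a point. An
inclusion $\cG\subseteq\cF$ induces a map
$\res\colon[\Lambda_T(\cF)]^G\to[\Lambda_T(\cG)]^G$. When the families are
$K$-adjacent we also put
\[
 C_T=\hocolim_{U\in\I(T)^G}C(S^U,A[U]).
\]
The maps $\nabla$ and $\epsilon$ commute with smashing with $S^V$ and with
maps in the variable $Y$, so they are natural in $U$ and $T$. By
(\ref{eq:diag}) the target of $\epsilon$ is $D(U/K)$. The functor
$U\mapsto U/K$ takes values in $\I(T/K)^W$, where $W=N_GK/K$. We thus obtain
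a natural $W$-map $\epsilon\colon C_T\to\Lambda_{T/K}A$.

\begin{theo}\label{thm:main}
Let $G$ be a finite group, $X$ a non-empty free $G$-space, $A$ a commutative
$\ess$-algebra, and $\cG\subset\cF$ a pair of $K$-adjacent closed families.
Then
\[
 (C_X)_{hW}\xto{\nabla}[\Lambda_X(\cF)]^G\xto{\res}[\Lambda_X(\cG)]^G
\]
is a cofiber sequence, and the $W$-map $\epsilon\colon C_X\to\Lambda_{X/K}A$
is an equivalence. Hence the homotopy fiber of $\res$ is naturally equivalent
to $[\Lambda_{X/K}A]_{hW}$.
\end{theo}

\begin{proof}
The sequence is a homotopy colimit of sequences (\ref{eq:a}), so it is a
cofiber sequence. For the assertion about $\epsilon$ we may assume that $X=T$
is a non-empty finite set.

Let $U\in\I(T)^G$ and $m=|U/K|$. Away from the base point, the isotropy
groups of $((S^U)_\cG)^K$ strictly contain $K$. So this space has dimension
at most $m/2$, whereas $A[U/K]$ is $(m-1)$-connected. The third term of
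(\ref{eq:b}) therefore has no homotopy below degree $m/2$.

Given $c$, it follows that the top map in
\[
\begin{CD}
 C(S^U,A[U])@>{\epsilon}>>D(U/K)\\
 @VVV@VVV\\
 C_T@>{\epsilon}>>\Lambda_{T/K}A
\end{CD}
\]
is a $c$-isomorphism once all fibers of $U$ are large. The diagram
$U\mapsto C(S^U,A[U])$ on $\I(T)^G\simeq\I^{T/G}$ thus inherits the
hypothesis of Lemma \ref{lem:bok} from $D$. For large $U$ both vertical maps
are then $c$-isomorphisms, and hence so is the bottom map.
\end{proof}

\begin{cor}\label{cor:conn}
The spectra $[\Lambda_X(\cF)]^G$ are connective. For adjacent families the
kernel of $\pi_0\res$ is $\nabla(\pi_0C_X)$.
\end{cor}

\begin{proof}
The spectrum $C_X\simeq\Lambda_{X/K}A$ is connective. Hence so is
$(C_X)_{hW}$, and $\pi_0C_X\to\pi_0(C_X)_{hW}$ is onto. This gives the second
claim. The first follows by removing minimal conjugacy classes from $\cF$ one
at a time.
\end{proof}

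\subsection{The restriction map}

Let $N$ be normal in $G$. The rule $(U,f)\mapsto(U/N,f^N)$ defines the
{\em restriction map}
\[
 R^G_N\colon[\Lambda_XA]^G\to[\Lambda_{X/N}A]^{G/N}.
\]
Let $\cF_N$ be the family of subgroups containing $N$. Then $Z_{\cF_N}=Z^N$,
and by (\ref{eq:diag}) we have $M((S^U)^N,A[U])^G=D(U/N)^{G/N}$. By
(\ref{eq:cat}) the functor $\I(T)^G\to\I(T/N)^{G/N}$ is an equivalence. Thus
$R^G_N$ is $\res$ followed by an equivalence
\begin{equation}\label{eq:R}
 [\Lambda_X(\cF_N)]^G\xto{\ \simeq\ }[\Lambda_{X/N}A]^{G/N}.
\end{equation}
As $N$ varies, these equivalences carry the maps $\res$ to the maps $R$.

\begin{theo}\label{thm:abelian}
Let $G$ be a finite abelian group, $X$ a non-empty free $G$-space and $A$ a
commutative $\ess$-algebra. The restriction maps induce a map
\[
 [\Lambda_XA]^G\to\holim_{0\ne H\le G}[\Lambda_{X/H}A]^{G/H}
\]
whose homotopy fiber is naturally equivalent to $[\Lambda_XA]_{hG}$.
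\end{theo}

\begin{proof}
Let $\cG$ be the family of non-zero subgroups. By Theorem \ref{thm:main} with
$K=0$, and by (\ref{eq:R}), we must show that
$[\Lambda_X(\cG)]^G\to\holim_{H\ne0}[\Lambda_X(\cF_H)]^G$ is an equivalence.
As the homotopy limit is finite, it suffices to show that
\[
 M(Z_\cG,Y)^G\to\holim_{H\ne0}M(Z^H,Y)^G
\]
is an equivalence for all $Z$ and $Y$. By Lemma \ref{lem:orbits} we may take
$Z=G/L_+$. For $L=0$ both sides are trivial. Otherwise the diagram is
constant with value $M(Z,Y)^G$ on the downward closed subposet
$\{H:0\ne H\le L\}$, and is a point elsewhere. Its homotopy limit is
therefore the spectrum of maps from the nerve of this subposet to $M(Z,Y)^G$.
The nerve is contractible, since $L$ is a largest element.
\end{proof}

\section{The Burnside--Witt construction}

In this section $X$ is a connected free $G$-space.

\subsection{The Burnside--Witt ring}

Fix a representative $K$ of each conjugacy class of subgroups of $G$. For a
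commutative ring $B$, the set $\Witt_G(B)=\prod_{[K]}B$ has the ghost
coordinates
\[
 w_H(a)=\sum_{[K]}|(G/K)^H|\,a_K^{|K|/|H|},
\]
where terms with $(G/K)^H=\emptyset$ are omitted. By \cite{DS} it has a
unique ring structure, natural in $B$, for which all $w_H$ are ring
homomorphisms. The coordinate $w_K(a)$ is $|N_GK/K|\,a_K$ plus terms
involving larger subgroups. So $w=(w_H)$ is injective when $B$ is torsion
free.

The topological ghost coordinates are
\[
 \phi_H\colon\pi_0[\Lambda_XA]^G\to\pi_0[\Lambda_XA]^H
 \xto{R^H_H}\pi_0\Lambda_{X/H}A\cong\pi_0A.
\]
They send $[f]$ to $[f^H]$. Since fixed points commute with smash products of
spaces, they preserve the product and the element $1$ of Section
\ref{sec:mult}, as well as sums.

\subsection{The Teichm\"uller map}

By (i) we can fix $n\ge1$ with $\pi_nA(S^n)\cong\pi_0A$ for all $A$. Choose a
vertex $x$ of $X$ and put $T=Gx$. Embed $U=G\times\{1,\dots,n\}$
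equivariantly in $\cU$, and map it to $T$ by $(g,i)\mapsto gx$. We suppress
geometric realization, so that $S^U=\mathbb R^U\cup\{\infty\}$ and
$A[U]=\bigwedge_GA(S^n)$.

Let $\alpha\colon S^n\to A(S^n)$ represent $a\in\pi_0A$. To each coset
$\gamma\in G/K$ we associate two maps.
\begin{itemize}
\item The map $\alpha_\gamma\colon S^U\to A[U]$ is the smash product of
$\alpha$ in the factors $g\in\gamma$ and of the unit in the other factors.
\item Let $e_\gamma\in\mathbb R^U$ be the characteristic function of
$\gamma\times\{1,\dots,n\}$. The map $p_\gamma\colon S^U\to S^U$ sends
$e_\gamma+z$ to $z/(1-2\|z\|)$ if $\|z\|<1/2$, and all other points to
$\infty$.
\end{itemize}
The open balls of radius $1/2$ around the points $e_\gamma$ are disjoint. So
the maps $\alpha_\gamma p_\gamma$ are the components of a map
\[
 t_K(a)\colon S^U\to G/K_+\wedge A[U].
\]
It is equivariant, because conjugation by $g$ turns $\alpha_\gamma p_\gamma$
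into $\alpha_{g\gamma}p_{g\gamma}$, and its equivariant homotopy class
depends only on $a$. Let $v_K(a)\in\pi_0[\Lambda_XA]^G$ be the class of its
composite with the fold map to $A[U]$. The {\em Teichm\"uller map}
\[
 \tau\colon\Witt_G(\pi_0A)\to\pi_0[\Lambda_XA]^G,\qquad
 \tau(a)=\sum_{[K]}v_K(a_K),
\]
is a map of sets, natural in $A$.

\begin{lemma}\label{lem:ghost}
We have $\phi_H\tau=w_H$. If $\cG\subset\cF$ are $K$-adjacent, then every
element of $\pi_0C_X$ is represented by the restriction of some $t_K(a)$ to
$(S^U)_\cF$.
\end{lemma}

\begin{proof}
The ball around $e_\gamma$ meets $(S^U)^H$ only if $H$ fixes $\gamma$. In
that case $p_\gamma^H$ has degree one, and $\alpha_\gamma^H$ is a smash
product of units and of one copy of $\alpha$ for each of the $|K|/|H|$ orbits
of $H$ in $\gamma$. By Lemma \ref{lem:pi0}, each of the $|(G/K)^H|$
components of $t_K(a)^H$ therefore represents $a^{|K|/|H|}$ in
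$\pi_0\Lambda_{X/H}A\cong\pi_0A$. Stably, folding adds the components, and
this proves the first claim.

Taking $H=K$ and $\gamma=eK$ shows that $\epsilon[t_K(a)]=a$. This proves the
second claim, since $\epsilon$ is an equivalence by Theorem \ref{thm:main}.
\end{proof}

\begin{theo}\label{thm:witt}
Let $G$ be a finite group, $X$ a connected free $G$-space and $A$ a
commutative $\ess$-algebra. Then
$\tau\colon\Witt_G(\pi_0A)\to\pi_0[\Lambda_XA]^G$ is an isomorphism of rings,
natural in $A$ and $X$.
\end{theo}

\begin{proof}
{\em Surjectivity.} We show by induction that every
$y\in\pi_0[\Lambda_X(\cF)]^G$ is the restriction of a sum
$\sum_{[K]\subseteq\cF}v_K(a_K)$. This is clear for $\cF=\emptyset$.
Otherwise let $K$ be minimal in $\cF$ and put $\cG=\cF-[K]$. After
subtracting a sum over the classes in $\cG$, we may assume that $\res(y)=0$.
By Corollary \ref{cor:conn} and Lemma \ref{lem:ghost}, $y$ is then the
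restriction of some $v_K(a_K)$.

{\em The case where $\pi_0A$ is torsion free.} Here $\phi\tau=w$ is
injective, where $\phi=(\phi_H)$. As $\tau$ is onto, $\tau$ is bijective and
$\phi$ is injective. Since $\phi$ and $w$ preserve sums, products and $1$, so
does $\tau$.

{\em The case $A=HB$.} Choose a surjection $P_0\to B$ from a torsion free
commutative ring. Since $\Witt_G(P_0)\to\Witt_G(B)$ is onto, naturality shows
that $\tau$ preserves sums, products and $1$ for $HB$. It remains to prove
injectivity.

Let $P_q$ be the $(q+1)$-fold fiber product of $P_0$ over $B$. These rings
are torsion free, and $P_\bullet\to B$ is a weak equivalence. Hence so is
$\diag HP_\bullet(S^V)\to HB(S^V)$ for every $V$. By (\ref{eq:diag}),
$\diag HP_\bullet[U]\to HB[U]$ is then a weak equivalence on all fixed
points, for every $G$-fixed $U$. Thus
\[
 \diag M(Z,HP_\bullet[U])^G\to M(Z,HB[U])^G
\]
is an equivalence for orbits, and by Lemma \ref{lem:orbits} for $Z=S^U$. It
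follows that $\diag[\Lambda_XHP_\bullet]^G\simeq[\Lambda_XHB]^G$. These
spectra are connective by Corollary \ref{cor:conn}, so
\[
 \pi_0[\Lambda_XHP_1]^G\xto{d_0-d_1}\pi_0[\Lambda_XHP_0]^G
 \to\pi_0[\Lambda_XHB]^G
\]
is exact.

Suppose that $a,b\in\Witt_G(P_0)$ have the same image in the last group. Then
$\tau a-\tau b=d_0y-d_1y$ for some $y$. Adding $s_0(\tau b-d_1y)$ to $y$, we
arrange that $d_0y=\tau a$ and $d_1y=\tau b$. Write $y=\tau z$ with
$z\in\Witt_G(P_1)$. By the torsion free case $d_0z=a$ and $d_1z=b$. So $a$
and $b$ have the same image in $\Witt_G(B)$, as required.

{\em The general case.} By (ii) and naturality, the isomorphism for $H\pi_0A$
factors as
\[
 \Witt_G(\pi_0A)\xto{\tau}\pi_0[\Lambda_XA]^G\to\pi_0[\Lambda_XH\pi_0A]^G.
\]
The first map is onto, so both are bijective. The second map and the
composite preserve sums, products and $1$, and hence so does $\tau$.

Finally, the same three cases show that $\tau$ is the only map, natural in
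$A$, with $\phi\tau=w$. It is therefore independent of the choices made in
its construction, and natural in $X$.
\end{proof}

All that was used about the product is that it is natural in $A$ and that the
maps $\phi_H$ preserve it and its unit. So $\tau$ is a ring isomorphism for
any such product, on any of the models of Section \ref{sec:compare}.

\end{document}
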